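\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Norm}{Norm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Endomorphisms of isolated singularities]{A short proof of Zhang's theorem on endomorphisms of isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, using neither $b$-divisors nor volumes, of Yuchen Zhang's theorem that a normal isolated singularity is $\QQ$-Gorenstein and log canonical if it has a noninvertible finite endomorphism which is \'etale in codimension one.
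\end{abstract}

\maketitle

\section{Introduction}

The idea of this note is visible on the cone $X$ over an elliptic curve with a symmetric polarization. Multiplication by $2$ induces an endomorphism $\phi$ of $X$ of degree $d=16$, \'etale away from the vertex, which maps each ruling onto a ruling with degree $4$. The operator $\frac1d\phi_*$ therefore sends a ruling to a quarter of a ruling. On the other hand, for any endomorphism which is \'etale in codimension one, $\frac1d\phi_*$ fixes the canonical class. By iterating, we may hope to represent $K_X$ by arbitrarily small effective divisors. We show that this can always be done, and obtain a new proof of the following theorem.

\begin{thm}[{Zhang \cite[Theorem 1.1]{Zha}}]\label{main}
Let $X$ be a normal variety over an algebraically closed field of characteristic zero, smooth away from a closed point $0$. If $(X,0)$ has a finite endomorphism $\phi$ of degree at least $2$ which is \'etale in codimension one, then $X$ is $\QQ$-Gorenstein and log canonical.
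\end{thm}

Here $X$ need not be projective, and $\phi$ need only be defined on the formal germ of $X$ at $0$. Endomorphisms of the analytic germ and of the whole variety are both covered (see Remark \ref{global}).

Results of this kind go back to Wahl \cite{Wah}, who treated surfaces by means of a numerical invariant that is multiplied by the degree under such covers. Boucksom, de Fernex and Favre \cite{BdFF} extended the invariant to all dimensions, as the self-intersection of a nef $b$-divisor, and proved Theorem \ref{main} for $\QQ$-Gorenstein $X$. Broustet and H\"oring \cite{BH} gave another proof of that case with log canonical modifications. To remove the $\QQ$-Gorenstein hypothesis, Zhang \cite{Zha} combined the intersection theory of \cite{BdFF} with movable modifications and Nakayama's $\sigma$-decomposition to build a finer volume. Yoshikawa \cite{Yos22} later treated non-isolated singularities, again by intersecting nef $b$-divisors.

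We use none of these constructions. Fix one log resolution $f:Y\to X$, with reduced exceptional divisor $E$. Call $X$ \emph{numerically log canonical} if $K_Y+E$ is numerically equivalent over $X$ to an effective $\QQ$-divisor supported on $E$. Theorem \ref{main} splits into two statements.

\begin{thm}[Theorem \ref{endo} and Proposition \ref{numlc}]\label{steps}
Let $(X,0)$ be a normal isolated singularity.
\begin{enumerate}
\item If there is an endomorphism as in Theorem \ref{main}, then $X$ is numerically log canonical.
\item If $X$ is numerically log canonical, then it is $\QQ$-Gorenstein and log canonical.
\end{enumerate}
\end{thm}

Part (1) is what the volume is built for in \cite{Zha}, and its proof is the new part of this note. Linear algebra gives a nonzero formal function whose pullbacks by the iterates of $\phi$ tend to zero. This one function bounds the normalized pushforwards of a general member of $|K_Y+E|$, and forces their non-exceptional parts to tend to zero numerically. Apart from the resolution, we need only the Hurwitz formula and the fact that a pseudo-effective cone contains no line.

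Part (2) does not involve $\phi$. It is \cite[Proposition 3.5]{Zha}, and we include a direct proof, modeled on Hacon's construction of dlt modifications \cite[Theorem 3.1]{KK}. Like Zhang's proof, it rests on two general theorems: the existence of klt minimal models, and abundance in the numerically trivial case. Neither is needed if $X$ is assumed to be $\QQ$-Gorenstein.

Several ingredients have precedents. The logarithmic Hurwitz formula is central in \cite{BdFF,Zha}, and the idea of pairing $K_Y+E$ with $-K_X$ underlies Zhang's volume. Fujino and Gongyo \cite{FG12} use normalized pushforward to descend boundaries along finite maps, and Yoshikawa \cite{Yos26} iterates it on ramification divisors of int-amplified endomorphisms. Kawakami, Witaszek and Yoshikawa \cite{KWY} compare high iterates with a fixed resolution when the whole maximal ideal is contracted. The Fitting decomposition of a local endomorphism, which lets us do without a contraction hypothesis, is used for another purpose by Le \cite{Le}.

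\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic zero, and $X$ is a normal variety which is smooth away from $0$. Since normal curves are smooth, we assume that $\dim X\geq2$.

\subsection{Endomorphisms of a germ}

Let $(R,\mm)$ be the completion of $\OO_{X,0}$. It is a normal domain, and we put $\hX=\Spec R$. By a \textbf{finite endomorphism} of $(X,0)$ we mean a finite $k$-morphism $\phi:\hX\to\hX$. Then $\phi^*:R\to R$ is injective and local, and $\phi^{-1}(0)=\{0\}$. The degree of $\phi$ is that of the induced extension of fraction fields.

\begin{rmk}\label{global}
A finite endomorphism of the algebraic or analytic local ring, or a finite morphism $\phi:X\to X$ with $\phi^{-1}(0)=\{0\}$, gives such an endomorphism by completion. This preserves the degree and the property of being \'etale in codimension one.

One might also allow a finite morphism $\phi:X\to X$, \'etale in codimension one, with $\phi(p)=0$ for some $p\neq0$. In that case Theorem \ref{main} is immediate. The finite cover $\Spec\widehat\OO_{X,p}\to\hX$ has regular source, so the pullback of $K_X$ is principal. Taking the norm shows that $K_X$ is $\QQ$-Cartier, and log canonicity descends along the cover \cite[Corollary 2.43]{Kol}.
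\end{rmk}

From now on we may assume that $X$ is affine. We fix a projective resolution $f:Y\to X$ which is an isomorphism over $X\setminus\{0\}$ and such that $E=f^{-1}(0)_{\mathrm{red}}=\sum E_i$ is a simple normal crossing divisor. The scheme $\hY=Y\times_X\hX$ is regular and has the same fiber over $0$. We choose $K_Y$, put $K_X=f_*K_Y$, and use the same symbols for their pullbacks to $\hY$ and $\hX$.

\subsection{Log canonical divisors}

We use canonical divisors and discrepancies on normal schemes proper over $\hX$, as in \cite[Sections 2.1 and 2.3]{Kol}. A dualizing complex on a local ring is unique up to shift, so the canonical class of such a scheme does not change when its structure map is composed with a finite endomorphism of $\hX$. We regard $H^0(Z,D)$ as the module of rational functions $s$ with $\dv_Z(s)+D\geq0$.

\begin{lem}\label{logforms}
Let $Z$ be a normal integral scheme.
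\begin{enumerate}
\item Let $g:Z\to\hX$ be proper, birational and an isomorphism away from $0$, with reduced exceptional divisor $F$. If $g_*K_Z=K_X$, then $$H^0(\hY,K_Y+E)\subseteq H^0(Z,K_Z+F).$$
\item Let $\psi:Z\to\hY$ be finite, surjective and \'etale in codimension one over $\hY\setminus E$. If $F=\psi^{-1}(E)_{\mathrm{red}}$, then $K_Z+F\sim\psi^*(K_Y+E)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $W$ be the normalized graph of $Z\dashrightarrow\hY$, with projection $p:W\to\hY$, and let $E_W$ be its reduced exceptional divisor over $\hX$. As $(\hY,E)$ is log canonical, $K_W+E_W\geq p^*(K_Y+E)$. Thus $\dv_{\hY}(s)+K_Y+E\geq0$ implies $\dv_W(s)+K_W+E_W\geq0$, and we push this inequality forward to $Z$.

(2) This is the Hurwitz formula: a component of $F$ with ramification index $e$ has coefficient $e$ in $\psi^*E$ and coefficient $e-1$ in the ramification divisor.
\end{proof}

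\subsection{The pseudo-effective cone}

\begin{lem}\label{cone}
Let $V$ be a smooth projective variety of dimension $r\geq1$, and let $D_N$ and $B_N$ be sequences of effective $\QQ$-divisors on $V$. If $D_N+B_N\to0$ in $N^1(V)_\RR$, then $D_N\to0$ in $N^1(V)_\RR$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, the norms $\|D_N\|$ are bounded away from zero and $D_N/\|D_N\|$ converges to a class $\alpha\neq0$. Then $B_N/\|D_N\|\to-\alpha$, so both $\alpha$ and $-\alpha$ are pseudo-effective. Hence $\alpha\cdot H_1\cdots H_{r-1}=0$ for all ample classes $H_i$, and by linearity for all classes $H_i$. The Hodge index theorem gives $\alpha=0$, a contradiction.
\end{proof}

\subsection{Minimal models}

We write $\equiv_X$ for numerical equivalence over $X$. The Negativity Lemma \cite[Lemma 3.39]{KM} says that a $\QQ$-Cartier divisor which is exceptional and relatively nef for a projective birational morphism of normal varieties is $\leq0$. In particular, it is zero if it is relatively numerically trivial.

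The next two results are used only in Section 3. They are stated over $\mathbb{C}$ in the references and hold over $k$ by the Lefschetz principle.

\begin{thm}[{\cite[Theorem 1.2]{BCHM}}]\label{mmp}
Let $(V,\Delta)$ be a klt pair with $V$ projective and birational over $X$. Then there are a normal $\QQ$-factorial variety $V'$, projective over $X$, and a birational map $V\dashrightarrow V'$ over $X$ whose inverse contracts no divisor, such that the strict transform $K_{V'}+\Delta'$ is nef over $X$. \qed
\end{thm}

\begin{thm}[{\cite[Corollary 1.6]{HX}; see also \cite[Theorem 4.9]{FG14}}]\label{abundance}
Let $(V,\Delta)$ be a log canonical pair with $\Delta$ a $\QQ$-divisor, and let $h:V\to X$ be projective. If $K_V+\Delta\equiv_X0$, then $K_V+\Delta\sim_\QQ h^*M$ for some $\QQ$-Cartier $\QQ$-divisor $M$ on $X$, after shrinking $X$ around $0$. \qed
\end{thm}

\section{A Partial Resolution}

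\begin{prop}\label{numlc}
Suppose that $K_Y+E\equiv_XA$ for an effective $\QQ$-divisor $A$ supported on $E$. Then $X$ is $\QQ$-Gorenstein and log canonical.
\end{prop}

\begin{proof}
Choose a rational number $\epsilon\in(0,1)$ smaller than every nonzero coefficient of $A$. Let $f':Y'\to X$ be the model given by Theorem \ref{mmp} for the klt pair $(Y,(1-\epsilon)E)$, and denote strict transforms on $Y'$ by primes.

Put $L=K_Y+E-A$, and take a common resolution $p:W\to Y$, $q:W\to Y'$. The divisor $p^*L-q^*L'$ is $q$-exceptional and $q$-numerically trivial, so
\begin{equation}\label{crepant}
p^*L=q^*L'.
\end{equation}
Hence $L'\equiv_X0$, and the $f'$-exceptional divisor $A'-\epsilon E'\equiv_XK_{Y'}+(1-\epsilon)E'$ is nef over $X$. The Negativity Lemma gives $A'\leq\epsilon E'$, so $A'=0$ by the choice of $\epsilon$.

Now $L'=K_{Y'}+E'$. Since $E-A$ has simple normal crossing support and coefficients at most $1$, \eqref{crepant} shows that $(Y',E')$ is log canonical. By Theorem \ref{abundance}, $K_{Y'}+E'\sim_\QQ f'^*M$ with $M$ a $\QQ$-Cartier divisor. Pushing forward, we see that $K_X\sim_\QQ M$ is $\QQ$-Cartier.

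Finally, $L-f^*K_X$ is $f$-exceptional and $f$-numerically trivial, hence zero. Thus $K_Y+E-f^*K_X=A\geq0$, and $X$ is log canonical.
\end{proof}

\section{A Numerical Criterion}

To find the divisor $A$, it is enough to find effective representatives of $K_Y+E$ whose non-exceptional parts are small. We measure their size as follows.

\begin{defn}
An effective $\QQ$-divisor $G$ supported on $E$ is \textbf{admissible} if there are effective $\QQ$-divisors $A$, $D$, $B$ on $\hY$ such that $A$ is supported on $E$, no $E_i$ is a component of $D+B$, and
\begin{equation}\label{adm}
K_Y+E\sim_\QQ D+A,\qquad D+B+G\sim_\QQ0.
\end{equation}
\end{defn}

\begin{prop}\label{criterion}
If there is a sequence of admissible divisors $G_N$ whose coefficients tend to zero, then $X$ is numerically log canonical.
\end{prop}

\begin{proof}
Choose $A_N$, $D_N$, $B_N$ as in \eqref{adm}. The restrictions of $D_N$ and $B_N$ to the smooth projective variety $E_i$ are effective, and their sum has class $-G_N|_{E_i}$, which tends to zero. By Lemma \ref{cone}, the class of $D_N$ tends to zero in the finite-dimensional space $\bigoplus_iN^1(E_i)_\RR$.

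In this space, $K_Y+E$ is therefore the limit of the classes of the $A_N$. These lie in the cone generated by the classes of the $E_i$, which is rational polyhedral and in particular closed. So $K_Y+E$ is a rational point of this cone, and has the same class as some $A=\sum a_iE_i$ with $a_i\in\QQ_{\geq0}$. Every irreducible curve contracted by $f$ lies in some $E_i$, so $K_Y+E\equiv_XA$.
\end{proof}

\section{Finite Endomorphisms}

The hypothesis on the degree is used only in the following lemma.

\begin{lem}\label{fitting}
Let $\phi$ be a finite endomorphism of $(X,0)$ of degree at least $2$. Then there is a nonzero $x\in R$ such that $(\phi^j)^*x\to0$ in the $\mm$-adic topology.
\end{lem}

\begin{proof}
The map $\phi^*$ acts linearly on each finite-dimensional $k$-vector space $R/\mm^l$. Write $R/\mm^l=U_l\oplus V_l$, where $U_l$ and $V_l$ are the kernel and the image of a high power of $\phi^*$. The surjection $R/\mm^{l+1}\to R/\mm^l$ respects these decompositions, so it maps $U_{l+1}$ onto $U_l$. If all the $U_l$ were zero, then $\phi^*$ would be bijective on each $R/\mm^l$, hence on the complete ring $R$, and $\phi$ would have degree $1$. So $\varprojlim U_l\subseteq R$ is nonzero, and we take for $x$ any of its nonzero elements.
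\end{proof}

Consider the finitely generated fractional ideals
$$I=H^0(\hY,K_Y+E),\qquad J=H^0(\hX,-K_X),\qquad \fa=IJ.$$
Since $I\subseteq H^0(\hX,K_X)$, we have $\fa\subseteq R$. On the regular scheme $\hX\setminus\{0\}$, the modules $I$ and $J$ define the mutually inverse line bundles $\OO(K_X)$ and $\OO(-K_X)$. Hence $\fa$ contains a power of $\mm$.

\begin{lem}\label{push}
Let $\phi$ be a finite endomorphism of $(X,0)$ which is \'etale in codimension one. Let $0\neq x\in R$, and put $T=\sum\ord_{E_i}(x)E_i$. If $\phi^*x\in\fa^N$ for some $N\geq1$, then there is an admissible divisor $G\leq\frac1NT$.
\end{lem}

\begin{proof}
Let $d=\deg\phi$, and let $Z$ be the normalization of $\hY$ in the field extension defined by $\phi$. We have a commutative diagram
$$\xymatrix{
Z\ar[r]^{\psi}\ar[d]_{g}&\hY\ar[d]^{f}\\
\hX\ar[r]^{\phi}&\hX
}$$
in which $\psi$ is finite of degree $d$ and $g$ is proper and birational. Since $\phi^{-1}(0)=\{0\}$, the map $g$ is an isomorphism away from $0$, and its reduced exceptional divisor is $F=\psi^{-1}(E)_{\mathrm{red}}$. Away from $F$, the map $\psi$ is identified with $\phi$. So both parts of Lemma \ref{logforms} apply. We identify the function field of $Z$ with the fraction field of $R$ through $g$.

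Let $s\in I$ and $t\in J$ be general $k$-linear combinations of finite sets of generators. For each of the finitely many components $P$ of $F$, they attain the minimum of $\ord_P$ on $I$ and on $J$, so $st$ attains the minimum of $\ord_P$ on $\fa$. As $\phi^*x\in\fa^N$, we get
\begin{equation}\label{order}
0\leq N\ord_P(st)\leq\ord_P(\phi^*x)=\ord_P(\psi^*T).
\end{equation}
The last equality holds because $\dv_Z(\phi^*x)=\psi^*\dv_{\hY}(x)$ and $\psi(P)$ is one of the $E_i$.

Let $D_Z$ and $B_Z$ be the strict transforms under $g$ of the effective divisors $\dv(s)+K_X$ and $\dv(t)-K_X$. Then
$$\dv_Z(s)+K_Z+F=D_Z+A_Z,\qquad\dv_Z(st)=D_Z+B_Z+G_Z,$$
with $A_Z$ and $G_Z$ supported on $F$. Lemma \ref{logforms}(1) gives $A_Z\geq0$, and \eqref{order} gives $0\leq G_Z\leq\frac1N\psi^*T$. By Lemma \ref{logforms}(2),
$$\psi^*(K_Y+E)\sim D_Z+A_Z,\qquad D_Z+B_Z+G_Z\sim0.$$

Let $A,D,B,G$ be the images of $A_Z,D_Z,B_Z,G_Z$ under $\frac1d\psi_*$. Since $\psi_*\dv(h)=\dv(\Norm h)$ and $\psi_*\psi^*$ is multiplication by $d$, these effective $\QQ$-divisors satisfy \eqref{adm}, and $G\leq\frac1NT$. Since $F=\psi^{-1}(E)_{\mathrm{red}}$, the divisors $A$ and $G$ are supported on $E$, and no $E_i$ is a component of $D+B$.
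\end{proof}

\begin{thm}\label{endo}
If $(X,0)$ has a finite endomorphism $\phi$ of degree at least $2$ which is \'etale in codimension one, then $X$ is numerically log canonical.
\end{thm}

\begin{proof}
Take $x$ as in Lemma \ref{fitting}, and put $T=\sum\ord_{E_i}(x)E_i$. Since $\fa$ contains a power of $\mm$, for every $N$ there is a $j$ with $(\phi^j)^*x\in\fa^N$. The iterate $\phi^j$ is again \'etale in codimension one, so Lemma \ref{push} gives an admissible divisor $G_N\leq\frac1NT$. As $T$ does not depend on $N$, Proposition \ref{criterion} applies.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{endo} and Proposition \ref{numlc}.

\end{document}
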